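\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\ppath}{p_{\mathrm{path}}}
\newcommand{\bpath}{b_{\mathrm{path}}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.1em}

\title{Five monochromatic cycles almost partition\\ every four-coloured complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as conjectured in 1989 that $r$ monochromatic paths suffice to partition any $r$-edge-coloured complete graph. This holds for $r\leq3$, but Liu and Wu recently found four-colourings that require five paths. We prove that five is asymptotically the right number: every four-edge-coloured $K_n$ contains five vertex-disjoint monochromatic cycles covering all but $o(n)$ vertices. Four paths may miss a positive proportion of the vertices, so the result is best possible for both paths and cycles. The proof rests on an exact theorem for fractional matchings, and on a description of the four-colourings that cannot be covered by two monochromatic components.
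\end{abstract}

\section{Introduction}

A path or cycle in an edge-coloured graph is monochromatic if all its edges have the same colour. As usual, a vertex or an edge counts as a cycle, and colours may be repeated within a family of paths or cycles. Write $\ppath(r)$ for the smallest number of vertex-disjoint monochromatic paths that always suffice to cover an $r$-edge-coloured complete graph, and $\bpath(r)$ for the corresponding number in balanced complete bipartite graphs. Gerencs\'er and Gy\'arf\'as~\cite{GG} showed that $\ppath(2)=2$, and much of the later work has been guided by the following conjecture.

\begin{conjecture}[\cite{G}]\label{conj}
The inequality $\ppath(r)\leq r$ holds for all $r$.
\end{conjecture}

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} made the same conjecture for cycles, and proved that $O(r^2\log r)$ cycles suffice. For two colours their conjecture is Lehel's, proved by Bessy and Thomass\'e~\cite{BT}. For three colours, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS3} covered all but $o(n)$ vertices of $K_n$ by three disjoint monochromatic cycles. Pokrovskiy~\cite{P} then proved $\ppath(3)=3$, and showed that three cycles cannot always cover every vertex. In the bipartite setting, Lang, Schaudt and Stein~\cite{LSS} proved that five disjoint monochromatic cycles cover all but $o(n)$ vertices of a three-coloured $K_{n,n}$, and Stein's work~\cite{Stein} gives $\bpath(3)\leq6$.

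Conjecture~\ref{conj} is now known to be false. Li and Wang~\cite{LW} showed that $\ppath(r)$ is superlinear, and Liu and Wu~\cite{LiuWu} showed that $\ppath(4)\geq5$. Thus four is the first number of colours for which the conjecture predicts the wrong answer.

The known upper bounds for four colours come from the bipartite results. By a lemma of Pokrovskiy~\cite{P}, deleting a suitable path of one colour leaves a balanced complete bipartite graph in the other three. Hence $\ppath(4)\leq7$, and six disjoint monochromatic paths cover all but $o(n)$ vertices. This leaves the following question.

\begin{problem}
How many disjoint monochromatic paths, or cycles, are needed to cover almost all vertices of a four-edge-coloured complete graph?
\end{problem}

We show that the answer is five in both cases.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and all sufficiently large $n$, every four-edge-colouring of $K_n$ contains at most five vertex-disjoint monochromatic cycles that together cover at least $(1-\eps)n$ vertices.
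\end{theorem}

The matching lower bound is a rescaling of the construction of Liu and Wu.

\begin{proposition}\label{prop:lower}
For every $m$, there is a four-edge-colouring of $K_{118m}$ in which any four vertex-disjoint monochromatic paths miss at least $m-4$ vertices.
\end{proposition}

Theorem~\ref{thm:main} does not determine $\ppath(4)$ itself. It shows that in any large colouring requiring six paths, the sixth is needed only for $o(n)$ vertices.

We use \L uczak's method of connected matchings~\cite{Luczak}. The main work is the following exact statement, whose terms are defined in Section~\ref{sec:weighted}.

\begin{theorem}\label{thm:weighted}
Every weighted four-coloured complete graph has a perfect fractional matching supported on at most five monochromatic components.
\end{theorem}

If two components cover all vertices, Theorem~\ref{thm:weighted} reduces to the three-colour case. Otherwise we show that the components follow one of four patterns. One of them is the pattern of the affine plane used in~\cite{LiuWu}. In the other three, some colour has two components that miss only a very restricted set $Y$. After using these two components we are left with a three-colour problem, except that the edges inside $Y$ may be unavailable. The difficult case is the four-class colouring that is also the exceptional case in~\cite{GRSS3,P}. We handle it by adding up the Hall obstructions to several candidate solutions.

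\section{The weighted case}\label{sec:weighted}

\subsection{Matchings and obstructions}

A \emph{weighted four-coloured complete graph} consists of a finite set $V$, weights $w\colon V\to[0,\infty)$, and a colour from $\{0,1,2,3\}$ on every edge $uv$, including the loops $vv$. A \emph{component} is a connected component of one colour. Each vertex lies in exactly one component of each colour, and these four components form its \emph{type}. An edge \emph{belongs} to the component of its colour that contains its ends. In particular, any two vertices share a component. A set is \emph{heavy} if it carries more than half of the total weight.

In this section, a \emph{matching} $M$ assigns nonnegative numbers to the edges so that their sum at each vertex $v$, with loops counted twice, is at most $w(v)$. The unused weight is the \emph{remainder}, and $M$ is \emph{perfect} if the remainder is zero. We regard a remainder as a new weighting. We keep the original components, and ignore vertices of weight zero. For a set $Z$ of components, a \emph{$Z$-matching} uses only edges belonging to members of $Z$. We say that \emph{$t$ components suffice} if there is a perfect $Z$-matching with $|Z|\leq t$.

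We use the standard duality theorem for fractional matchings; see~\cite{Schrijver}. The least possible weight of the remainder of a $Z$-matching equals the maximum of $\sum_v w(v)f(v)$ over all $f\colon V\to\{-1,0,1\}$ such that
\begin{equation}\label{eq:dual}
f(u)+f(v)\leq0\quad\text{for every edge $uv$ belonging to a member of $Z$.}
\end{equation}
Such an $f$ is an \emph{obstruction for $Z$} if $\sum_v w(v)f(v)>0$. Thus $Z$ has either a perfect matching or an obstruction. If $f$ is an obstruction for $Z$ and $M$ is a $Z$-matching with remainder $r$, then
\begin{equation}\label{eq:deficit}
\sum_v r(v)f(v)>\Delta(f),\qquad\text{where}\qquad
\Delta(f)=-\sum_{uv}M(uv)\bigl(f(u)+f(v)\bigr).
\end{equation}
By~\eqref{eq:dual}, every edge makes a nonnegative contribution to $\Delta(f)$.

\begin{lemma}\label{lem:two}
Let $\mathcal A$ and $\mathcal B$ be two families, each consisting of pairwise disjoint sets. Suppose that every edge not belonging to a member of $Z$ has both ends in some member of $\mathcal A\cup\mathcal B$. Let $f$ be an obstruction for $Z$, and put $S=\{f=1\}$ and $S'=\{f\geq0\}$. Then $S$ lies in a heavy member $A$ of one family, and either $S'\subseteq A$, or the other family has a member $B$ with $S\subseteq B$ and $S'\subseteq A\cup B$. In particular, if no member is heavy, there is a perfect $Z$-matching.
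\end{lemma}

\begin{proof}
We have $w(S)+w(S')>w(V)$. Any $u\in S$ and $v\in S'$, possibly equal, lie in a common member of $\mathcal A\cup\mathcal B$. Pairwise intersecting edges of a bipartite graph have a common end, so some member $A$ contains $S$. If $S'\subseteq A$, then $A$ is heavy. Otherwise take $v\in S'\setminus A$. The member $B$ of the other family containing $v$ must contain $S$, and hence $S'\subseteq A\cup B$. Now $w(A)+w(B)\geq w(S)+w(S')>w(V)$, so one of $A,B$ is heavy. Exchange their names if necessary.
\end{proof}

\begin{lemma}\label{lem:cover}
If two components cover $V$, then five components suffice.
\end{lemma}

\begin{proof}
First observe that three components suffice when there are only three colours. Indeed, replace each vertex $v$ by $\lfloor Nw(v)\rfloor$ copies, apply Pokrovskiy's theorem $\ppath(3)=3$, take alternate edges of the three paths, and let $N\to\infty$.

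Now let $z,z'$ cover $V$, and consider the remainder of a maximal $\{z,z'\}$-matching. If $z$ and $z'$ have the same colour, this colour no longer occurs. Otherwise, the remaining edges with the colour of $z$ lie in $z'\setminus z$, and those with the colour of $z'$ lie in $z\setminus z'$. We can therefore identify these two colours without joining any components. In both cases three further components suffice.
\end{proof}

\begin{lemma}\label{lem:majority}
Let $a_1,a_2,a_3$ be components of colours $1,2,3$. If every vertex of positive weight lies in at least two of them, then four components suffice.
\end{lemma}

\begin{proof}
Let $h_c$ be a heaviest component of colour $c$, and let $\mathcal A$ consist of the non-heavy components of colour $0$. If none of the disjoint sets $V\setminus a_i$ is heavy, let them form $\mathcal B$, and apply Lemma~\ref{lem:two} with $Z=\{h_0,a_1,a_2,a_3\}$.

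Otherwise we may assume that $a_1$ is not heavy. Let $\mathcal B$ consist of the non-heavy components of colour $1$, and take $Z=\{h_0,h_1,a_2,a_3\}$. An edge of colour $2$ or $3$ belonging to neither $a_2$ nor $a_3$ has both ends in $a_1$, so Lemma~\ref{lem:two} applies again.
\end{proof}

\subsection{Colourings not covered by two components}

We write intersections of components as words, so that $a_1a_2$ means $a_1\cap a_2$. In the next lemma, $(i,j,k)$ ranges over the orderings of $\{1,2,3\}$, the components $a_i\neq b_i$ have colour $i$, and $o,c,c',c_1,c_2,c_3$ have colour $0$.

\begin{lemma}\label{lem:structure}
Suppose that no two components cover $V$. After permuting the colours, one of the following holds.
\begin{enumerate}
\item Any two vertices of different types share exactly one component.
\item There are components $c,c',a_1,a_2,a_3$ with $V\setminus(c\cup c')\subseteq a_1a_2a_3$, and there are no three vertices $v_i\in a_i\setminus(a_j\cup a_k)$ every two of which share a component of nonzero colour.
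\item There are distinct components $c_1,c_2,c_3$ and components $a_i,b_i$ such that $V$ is the union of the seven sets $a_1a_2a_3$, $c_ia_ja_k$ and $c_ia_ib_jb_k$.
\item There are components $o,a_i,b_i$ such that $V$ is the union of the seven sets $ob_1b_2b_3$, $oa_ja_k$ and $b_ia_ja_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{Case 1.} No three components of different colours cover $V$.

Write types as strings of four symbols, one position for each colour. Any two types agree somewhere. For every type $e$ and every position, some type agrees with $e$ only in that position. It follows that two distinct types never agree in three positions.

Suppose that (i) fails, so that there are types $e=0000$ and $e'=0011$. A type whose first two entries are nonzero ends in $01$ or $10$. Both endings occur, since otherwise three components of different colours cover $V$. Choose such types $u$ and $v$, ending in $01$ and $10$ respectively. By symmetry they agree in the first position, say with entry $1$.

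As no two components cover $V$, some type $h$ has first entry outside $\{0,1\}$. Its second entry is nonzero: otherwise, in order to meet $u$ and $v$, it would end in $00$ or $11$ and agree with $e$ or $e'$ in three positions. By symmetry $h$ ends in $01$. Its second entry then equals that of $v$ and differs from that of $u$. We may thus write $u=1101$ and $h=2201$.

Let $p$ agree with $e'$ only in the first position. To meet both $u$ and $h$, it must have third entry $0$. Its second entry is nonzero, and its last entry is not $1$. Let $q$ agree with $e$ only in the second position. To meet both $u$ and $h$, it must have last entry $1$, while its first and third entries are nonzero. Then $p$ and $q$ agree nowhere, a contradiction. Hence (i) holds.

\medskip
\noindent\textbf{Case 2.} Components $a_1,a_2,a_3$ of colours $1,2,3$ cover $V$.

Put $P_i=a_i\setminus(a_j\cup a_k)$ and $Q_k=a_ia_j\setminus a_k$. Each $P_i$ is nonempty. Call $i$ \emph{uniform} if $P_i$ lies in one component of colour $0$. A vertex of $P_k$ and a vertex of $Q_k$ can share only a component of colour $0$. Consequently,
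\begin{equation}\label{eq:Q}
\text{if $Q_k\neq\varnothing$, then $P_k\cup Q_k$ lies in one component of colour $0$.}
\end{equation}
A vertex of $P_i$ and a vertex of $P_j$ share a component of colour $0$ or $k$. Regard the pair of components of these two colours at a vertex as an edge of a bipartite graph. If neither $P_i$ nor $P_j$ gives two disjoint edges, then all the edges form a star. If one of them gives two disjoint edges, the other gives only the one or two edges joining them. So one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P_i\cup P_j$ lies in one component of colour $0$.
\item $P_i\cup P_j$ lies in one component $b_k$ of colour $k$.
\item Up to exchanging $i$ and $j$, we have $P_i\subseteq cb_k$ and $P_j\subseteq c\cup b_k$, where $j$ is not uniform and $P_j$ meets $c$.
\item There are components $c\neq c'$ of colour $0$ and $b_k\neq b_k'$ of colour $k$ such that $P_i\subseteq cb_k\cup c'b_k'$ and $P_j\subseteq cb_k'\cup c'b_k$. Neither $i$ nor $j$ is uniform.
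\end{enumerate}
In case (b) we have $Q_k\neq\varnothing$, since $a_k,b_k$ do not cover $V$. Hence (b) implies that $k$ is uniform.

\emph{All three indices are uniform.} Let $P_i\cup Q_i\subseteq c_i$. If $c_1=c_2=c_3$, then $c_1,a_1$ cover $V$. If the $c_i$ are distinct, then (b) holds for every pair and we obtain (iii). If $c_1=c_2=c\neq c_3$, then (b) holds for the pairs $1,3$ and $2,3$. So $V$ is the union of
\[
c_3b_1b_2a_3,\quad ca_1b_2,\quad cb_1a_2,\quad c_3a_1a_2,\quad ca_2a_3,\quad ca_1a_3,\quad a_1a_2a_3.
\]
This is (iv), with $a_3$ in the role of $o$ and $c,a_1,a_2$ in the roles of the $a_i$.

\emph{Exactly two indices, say $1$ and $2$, are uniform.} Then $Q_3=\varnothing$, and the pair $1,2$ satisfies (a). So $a_3$ and a component of colour $0$ cover $V$, a contradiction.

\emph{Only $1$ is uniform.} Then $Q_2=Q_3=\varnothing$, and the pairs $1,2$ and $1,3$ satisfy (c). Thus
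\[
P_1\subseteq ca_1b_2b_3,\qquad P_2\subseteq c\cup b_3,\qquad P_3\subseteq c\cup b_2,\qquad Q_1\subseteq c.
\]
The pair $2,3$ satisfies (b) or (d). Under (b), $V$ is the union of
\[
ca_1b_2b_3,\quad cb_1a_2,\quad cb_1a_3,\quad ca_2a_3,\quad b_1a_2b_3,\quad b_1b_2a_3,\quad a_1a_2a_3.
\]
This is (iv), with $o=c$ and with $b_1,a_2,a_3$ in the roles of the $a_i$. Under (d), $V$ is the union of
\[
ca_2a_3,\quad a_1a_2a_3,\quad cb_1a_2,\quad cb_1'a_3,\quad ca_1b_2b_3,\quad c'b_1b_2a_3,\quad c'b_1'a_2b_3.
\]
This is (iii), with $a_1,b_1',b_1$ in the roles of the $c_i$ and $c,a_2,a_3$ in the roles of the $a_i$.

\emph{No index is uniform.} Then every $Q_k$ is empty and every pair satisfies (d), with the same $c,c'$. Among three vertices $v_i\in P_i$, two lie in the same component of colour $0$. By (d), these two share no other component. This gives (ii).
\end{proof}

\subsection{A colour with two main components}

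Throughout this subsection, suppose that all weights are positive and that five components do not suffice. Let $a,b$ be two components of the same colour, which we call \emph{special}. Suppose that $Y=V\setminus(a\cup b)$ is nonempty and lies in one component of each of the other three colours. Put $y=w(Y)$. Every edge of the special colour belongs to $a$ or $b$, or has both ends in $Y$.

Fix an $\{a,b\}$-matching $M$ with remainder $r$, and let $R$ be the support of $r$. Note that $Y\subseteq R$. We assume that
\begin{equation}\label{eq:intersect}
\text{any two vertices of $R$ share a component of a non-special colour.}
\end{equation}
This is automatic if $M$ is maximal. The quantity $\Delta$ from~\eqref{eq:deficit} will always refer to $M$.

\begin{lemma}\label{lem:classes}
The set $R$ splits into nonempty classes $G_1,G_2,G_3,G_4$ with the following properties. Each class lies in one component of each non-special colour. Any two classes $G_i,G_j$ lie in exactly one common non-special component $\ell_{ij}$, and components with disjoint index pairs have the same colour. Finally, $r(G_i)<r(R)/2$ for every $i$.
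\end{lemma}

\begin{proof}
We first show how to finish when the remainder is concentrated in some components.

\begin{claim}\label{clm:finish}
There is no nonempty set $Z$ of non-special components of different colours such that $M$ extends to a $(Z\cup\{a,b\})$-matching whose remainder lies in every member of $Z$.
\end{claim}

\begin{proof}
Suppose otherwise, and take a maximal such extension. Its remainder is nonzero. If $|Z|<3$, any two remaining vertices share a component in one of the at most two unused non-special colours. So one such component contains them all. Add it to $Z$ and repeat.

When $|Z|=3$, all remaining edges have the special colour. Hence the remainder lies in $Y$, and $Z$ consists of the three non-special components containing $Y$. Every edge leaving $Y$ belongs to a member of $Z$. We may therefore gradually replace the edges $uv$ of $b$ in the matching by edges joining $u$ and $v$ to the remainder. Either the matching becomes perfect, or it no longer uses $b$. In the latter case, the remaining vertices still span only edges of the special colour, so one further component finishes. In both cases five components suffice, a contradiction.
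\end{proof}

By the claim, no non-special component contains $R$. Also $r(Y)<r(R)/2$, since otherwise we could match $R\setminus Y$ into $Y$.

Record the non-special components of each vertex of $R$ as a string of length three. If any two strings agreed in two positions, they would all have a common entry. So two of them agree in just one position, and we may call them $001$ and $010$. Some string has a nonzero first entry. By~\eqref{eq:intersect} it ends in $00$ or $11$, and after renaming we may assume that it is $100$. Now every string either has at least two zeros or equals $111$.

Suppose that $111$ does not occur, and let $s_1,s_2,s_3$ be the components denoted by $0$. If some $R\setminus s_i$ has weight at least $r(R)/2$, we can match $R\cap s_i$ into it using $a,b$ and the other two components $s_j,s_k$. This contradicts the claim with $Z=\{s_j,s_k\}$. Otherwise apply Lemma~\ref{lem:two} to $r$, with the families $\{R\setminus s_1,R\setminus s_2,R\setminus s_3\}$ and $\{Y\}$. It shows that $a,b,s_1,s_2,s_3$ suffice, again a contradiction.

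So $111$ occurs, and the strings are exactly $001,010,100,111$. They define the four classes. If one class had weight at least $r(R)/2$, we could match the others into it, contrary to the claim.
\end{proof}

Put $g_i=r(G_i)$, and number the classes so that $g_1\geq g_2\geq g_3\geq g_4$. The set $Y$ lies in one class. For an ordering $(i,j,k)$ of $\{1,2,3\}$, put
\[
Z_{ij}=\{a,b,\ell_{ik},\ell_{jk},\ell_{j4}\}.
\]

\begin{lemma}\label{lem:obstructions}
One of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item We have $g_1+g_4\geq g_2+g_3$ and $Y\subseteq G_1$. There are obstructions $f$ for $\{a,b,\ell_{12},\ell_{14},\ell_{23}\}$ and $f'$ for $\{a,b,\ell_{12},\ell_{13},\ell_{24}\}$, each equal to $1$ somewhere on $Y$, such that
\[
\Delta(f)+\Delta(f')<2(y-g_2).
\]
\item We have $g_1+g_4<g_2+g_3$ and $Y\subseteq G_j$ for some $j\leq3$. For either way of naming the other two indices $i,k\leq3$, there are obstructions $f_{ij},f_{jk},f_{ki}$ for $Z_{ij},Z_{jk},Z_{ki}$ such that $f_{ij}=f_{jk}=1$ at some vertex of $Y$ and
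\[
\Delta(f_{ij})+\Delta(f_{jk})+\Delta(f_{ki})<y-g_4.
\]
All three are at most $0$ on $G_4$, and they equal $-1$ on $G_k,G_i,G_j$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the sets of five components in question has an obstruction, which by~\eqref{eq:deficit} is also an obstruction for the weighting $r$. Each set omits both components $\ell_{pq}$ of one colour and one component of another. Every unavailable edge in $R$, including those inside $Y$, has both ends in one of these three components. So Lemma~\ref{lem:two} applies to $r$. Note that $\ell_{24}$ and $\ell_{34}$ are not heavy for $r$.

\medskip
\noindent\textbf{Case 1.} $g_1+g_4\geq g_2+g_3$.

Here $\ell_{23}$ is not heavy. For $f$, the omitted components are $\ell_{13},\ell_{24},\ell_{34}$. The second alternative of Lemma~\ref{lem:two} would give $\{f=1\}\cap R\subseteq G_3$ and $f=-1$ on $G_2$, which is impossible as $g_3\leq g_2$. Hence $f=-1$ on $G_2\cup G_4$. In the same way, $f'=-1$ on $G_2\cup G_3$. By~\eqref{eq:deficit},
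\begin{equation}\label{eq:star}
\begin{aligned}
\sum_{v\in G_1}r(v)f(v)&>g_2-g_3+g_4+\Delta(f),\\
\sum_{v\in G_1}r(v)f'(v)&>g_2+g_3-g_4+\Delta(f').
\end{aligned}
\end{equation}

Call an edge $uv$ in $G_1$ \emph{bad} if both $f(u)+f(v)$ and $f'(u)+f'(v)$ are positive. The two sets of components together contain $a,b,\ell_{12},\ell_{13},\ell_{14}$, so a bad edge has both ends in $Y$.

Suppose that there is no bad edge. Let $S$ and $S^*$ be the subsets of $G_1$ where $f=1$ and $f'=1$, respectively. Then $f=-1$ on all of $S^*$, or $f'=-1$ on all of $S$; otherwise a vertex of each set would form a bad edge. Put $e=g_2-g_3+g_4$ and $e'=g_2+g_3-g_4$, so that $e\leq e'$. In the first case \eqref{eq:star} gives $r(S^*)>e'$ and $r(S)>e+r(S^*)$. In the second it gives $r(S)>e$ and $r(S^*)>e'+r(S)$. Either way $S$ and $S^*$ are disjoint, and
\[
g_1\geq r(S)+r(S^*)>2e+e'=3g_2-g_3+g_4\geq g_2+g_3+g_4,
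\]
contrary to Lemma~\ref{lem:classes}.

So there is a bad edge. Hence $Y\subseteq G_1$, both functions are nonnegative at both ends of this edge, and each equals $1$ at one of the ends. A vertex of $G_1\setminus Y$ with $f+f'>0$ would form a bad edge with one of these ends. Thus $f+f'\leq0$ on $G_1\setminus Y$. Adding the inequalities~\eqref{eq:star} gives (A).

\medskip
\noindent\textbf{Case 2.} $g_1+g_4<g_2+g_3$.

Here $\ell_{14}$ is not heavy. Fix an ordering $(i,j,k)$. The set $Z_{ij}$ omits $\ell_{ij},\ell_{k4},\ell_{i4}$. By Lemma~\ref{lem:two}, its obstruction satisfies $f_{ij}=-1$ on $G_k$ and $f_{ij}\leq0$ on $G_4$. The same holds cyclically.

Let $F=f_{ij}+f_{jk}+f_{ki}$. Then $F\leq0$ on $G_4$. If $F(v)>0$ for some $v\in G_j$, then $f_{ij}(v)=f_{jk}(v)=1$ and $F(v)=1$. Since $Z_{ij}\cup Z_{jk}$ contains $a,b$ and all three non-special components at $v$, the loop at $v$ shows that $v\in Y$. The same argument applies to $G_i$ and $G_k$.

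By~\eqref{eq:deficit}, $F$ is positive somewhere on $R$, so $Y\not\subseteq G_4$. We may therefore run the argument with $Y\subseteq G_j$, and with either choice of $i,k$. Then $f_{ij}=f_{jk}=1$ at some vertex of $Y$. As $\ell_{j4}\in Z_{ij}$, it follows that $f_{ij}=-1$ on $G_4$. Hence $\sum_v r(v)F(v)\leq y-g_4$, and~\eqref{eq:deficit} gives (B).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Delete the vertices of weight zero, and suppose that five components do not suffice. By Lemma~\ref{lem:cover}, no two components cover $V$. We treat the four outcomes of Lemma~\ref{lem:structure} in turn.

\medskip
\noindent\textbf{Case 1.} Outcome (i) holds.

Identify a type with the set of vertices having it. Every edge between two different types belongs to their unique common component. A component contains at most three types, because these meet a type outside it in different colours.

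Let $p$ be a heaviest type, and choose its four components. Each contains at most two other types, which we match to each other as far as possible. This leaves at most one type other than $p$ in each of the four components. Let their remaining weights be $s_1\geq s_2\geq s_3\geq s_4\geq0$, so that $s_1\leq w(p)$. All edges meeting $p$ belong to the chosen components. It is therefore enough to reduce $s_1+s_2+s_3+s_4$ to at most $s_1$ using one more component.

The component shared by the two heaviest remaining types reduces the sum to $s_1-s_2+s_3+s_4$. We may thus assume that
\begin{equation}\label{eq:surplus}
s_3+s_4>s_2,
\end{equation}
and in particular that $s_4>0$. Let $p_c$ be the remaining type in the component of $p$ of colour $c$. The component shared by $p_c$ and $p_{c'}$ has neither colour $c$ nor colour $c'$. If no component contained three of these four types, each $p_c$ would be joined to the other three in the three colours different from $c$. Any given colour would then pair up the three types with other indices, which is impossible.

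So some component contains three of the types, with remaining weights $\alpha\geq\beta\geq\gamma$. Let $\delta$ be the fourth weight. This component reduces the sum to $\max(\alpha-\beta-\gamma,0)+\delta$. If that exceeded $s_1$, both $\alpha$ and $\delta$ would exceed $\beta+\gamma$, contrary to~\eqref{eq:surplus}. Hence five components suffice, a contradiction.

\medskip
\noindent\textbf{Case 2.} Outcome (ii) holds.

Apply Lemma~\ref{lem:classes} with $\{a,b\}=\{c,c'\}$ and a maximal matching $M$. The class containing $Y$ lies in $a_1a_2a_3$. Taking one vertex from each of the other classes gives a triple forbidden by (ii).

\medskip
In the last two cases, put $Y_i=V\setminus(a_i\cup b_i)$ for $i=1,2,3$. These sets are nonempty, and by symmetry we may assume that $Y_1$ has the least weight. We use the preceding subsection with $a=a_1$, $b=b_1$ and $Y=Y_1$. Thus $w(Y_2),w(Y_3)\geq y$.

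\medskip
\noindent\textbf{Case 3.} Outcome (iii) holds.

Here $Y_i\subseteq c_ia_ja_k$. Put $X=c_1a_1b_2b_3$. Among the $\{a_1,b_1\}$-matchings of maximum total weight, choose $M$ with the least remainder on $X$. The three non-special components containing $Y$ are $c_1,a_2,a_3$. One of the classes of Lemma~\ref{lem:classes} lies in $c_1\setminus(a_2\cup a_3)=X$, so $r(X)>0$.

Every edge between $X$ and $Y_2\cup Y_3$ belongs to $a_1$. By the choice of $M$, all of $Y_2\cup Y_3$ is therefore matched, and it is matched only to $X$. Indeed, any other partner could be replaced by a vertex of $X\cap R$.

The edges from $Y$ to $X$, $Y_2$ and $Y_3$ belong to $c_1$, $a_3$ and $a_2$, respectively. Suppose that $f$ is an obstruction for a set containing $a_1,b_1,c_1$ and one of $a_2,a_3$, and that $f=1$ somewhere on $Y$. Then $f=-1$ on $X$ and on one of $Y_2,Y_3$, so
\[
\Delta(f)\geq2y.
\]
In outcome (A) of Lemma~\ref{lem:obstructions}, one of $f,f'$ is such an obstruction. In outcome (B), name $i,k$ so that the class inside $X$ is $G_k$ or $G_4$; then $f_{ij}$ is such an obstruction. Both contradict the bounds in that lemma.

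\medskip
\noindent\textbf{Case 4.} Outcome (iv) holds.

Here $Y_i\subseteq oa_ja_k$. Put $D=ob_1b_2b_3$ and $T=b_1\setminus o$, so that $T\subseteq a_2a_3$. All edges from $D$ to $Y_1\cup Y_2\cup Y_3$ belong to $o$, and all edges from $D$ to $T$ belong to $b_1$. If one component could match all of $D$, then Lemma~\ref{lem:majority} would finish with four more. Hence
\begin{equation}\label{eq:D}
w(D)>3y\qquad\text{and}\qquad w(D)>w(T).
\end{equation}

We form $M$ from two parts. In $b_1$, match $T$ into $D$, using the same proportion of every vertex of $D$. In $a_1$, take a matching of maximum total weight that, subject to this, puts the least weight on edges joining $Y_2$ to $b_2$ or $Y_3$ to $b_3$. Condition~\eqref{eq:intersect} holds, since $R\cap b_1\subseteq o$ and no edge of $a_1$ remains.

The class $G$ containing $Y$ lies in $oa_2a_3$. The other class in $o$ is $D$. Therefore the last two classes satisfy
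\[
U\subseteq xa_1b_2a_3,\qquad U'\subseteq xa_1a_2b_3
\]
for some component $x\neq o$ of colour $0$. Put $g=r(G)$, $u=r(U)$, $u'=r(U')$ and $d=r(D)=w(D)-w(T)$.

\emph{Suppose that \textup{(A)} holds.} Then $G=G_1$ and $g_2<y$. By Lemma~\ref{lem:classes} and~\eqref{eq:D}, we have $g<3y<w(D)$, so $0\leq g-d<w(T)$. The numbers
\[
\sigma=\tfrac12(g+u-u'-d),\qquad \sigma'=\tfrac12(g+u'-u-d)
\]
are nonnegative and have sum $g-d$. Take any matching of total weight $g-d$ between $T$ and the remainder on $G$. Its edges belong to $a_2$, $a_3$ or $b_1$. Either those in $a_2$ or $b_1$ have weight at least $\sigma$, or those in $a_3$ have weight at least $\sigma'$. By the symmetry between the indices $2$ and $3$, assume the former.

Use weight $\sigma$ of these edges, and match the rest of $T$ into $D$. The classes $G,U,U',D$ now have remaining weights $g-\sigma,u,u',d+\sigma$, and
\[
(g-\sigma)+u=u'+(d+\sigma).
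\]
Match $G$ with $U'$ as far as possible. If $U'$ is exhausted, match what is left of $G\cup U$ with $D$. Otherwise match what is left of $U'\cup D$ with $U$. This gives a perfect matching using $a_1,b_1,a_2,b_2$ and one of $o,x$, a contradiction.

\emph{Suppose that \textup{(B)} holds and $G_4=D$.} Take $G_i=U$ and $G_k=U'$, so that $a_2\in Z_{ij}$ and $a_3\in Z_{jk}$. Every edge between $Y$ and $T$ belongs to $a_2$ or $a_3$. Since $f_{ij}=f_{jk}=1$ at a vertex of $Y$, at each vertex of $T$ one of these two functions equals $-1$. Both are at most $0$ on $D$. Hence
\[
w(T)\leq\Delta(f_{ij})+\Delta(f_{jk})<y-d,
\]
which gives $w(D)<y$, contrary to~\eqref{eq:D}.

\emph{Suppose that \textup{(B)} holds and $G_4\neq D$.} By symmetry assume $G_4=U'$, and take $G_i=U$ and $G_k=D$. Then $f=f_{ki}$ is an obstruction for $\{a_1,b_1,o,a_3,x\}$. It equals $-1$ on $G$ and is at most $0$ on $U'$. It therefore equals $1$ somewhere on $U\cup D$. It is also nonnegative somewhere on $U$, because $d<g+u$.

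Every edge from $U$ to a vertex outside $b_2$ belongs to one of these five components, as does every edge from $D$ to $Y_2$. It follows that $f=-1$ on $Y_2$ and $f\leq0$ outside $b_2$.

All edges between $Y_2$ and $U'$ belong to $a_1$, and $u'>0$. By the choice of $M$, all of $Y_2$ is matched, and none of it is matched to $b_2$. Thus $\Delta(f)\geq w(Y_2)\geq y$, contradicting (B). This completes the proof.
\end{proof}

\section{The unweighted case}\label{sec:cycles}

\subsection{Almost complete graphs}

To use the regularity lemma we must allow a few missing edges, and we must do without loops. A random sample deals with both points. A different reduction from almost complete to complete graphs, for Ramsey problems, is due to Letzter~\cite{Letzter}.

\begin{lemma}\label{lem:dense}
For every $\eps>0$ there are $\delta>0$ and $k_0$ with the following property. Let $H$ be a four-edge-coloured graph with $k\geq k_0$ vertices and at least $(1-\delta)\binom k2$ edges, and give every vertex weight $1$. Then the union of some five or fewer monochromatic components has a fractional matching whose remainder has weight at most $\eps k$.
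\end{lemma}

\begin{proof}
Suppose not, and put $\eta=\eps/20$. Call a component \emph{large} if it has at least $\eta k$ vertices. There are at most $4/\eta$ large components. For each set $Z$ of at most five of them, choose $f_Z$ satisfying~\eqref{eq:dual} with $\sum_v f_Z(v)>\eps k$. The values of these functions divide $V(H)$ into at most $K=K(\eps)$ cells. In each colour, group the other components into at most $1/\eta+1$ bundles, each with fewer than $2\eta k$ vertices.

Choose $m$ large in terms of $\eps$, and then $\delta$ small and $k_0$ large in terms of $m$. Let $X$ be a uniformly random set of $m$ vertices. By the union bound and Chebyshev's inequality, with positive probability $H[X]$ is complete, and the proportion of every cell and every bundle in $X$ is within $\eta/K$ of its proportion in $V(H)$. Fix such an $X$. Delete the at most $K\leq\eta m$ vertices that are alone in their cell in $X$, and call the resulting set $X'$. Then
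\[
\sum_{v\in X'}f_Z(v)\geq(\eps-2\eta)m=18\eta m\qquad\text{for every }Z.
\]

Give each $v\in X'$ a loop, coloured like an edge from $v$ to another vertex of $X'$ in the same cell. Each $f_Z$ still satisfies~\eqref{eq:dual} on $X'$. By Theorem~\ref{thm:weighted}, $X'$ has a perfect fractional matching supported on at most five components of $H$. Let $Z$ consist of the large ones among them. The others contain at most $3\eta m$ vertices of $X'$ each. Summing $f_Z(u)+f_Z(v)$ over the matching gives $\sum_{v\in X'}f_Z(v)\leq15\eta m$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The remaining step is \L uczak's standard argument~\cite{Luczak}. We omit roundings.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta,k_0$ from Lemma~\ref{lem:dense} applied with $\eps/2$, and let $0<\rho<\min(\delta,\eps/24,1/10)$. The multicolour form of Szemer\'edi's regularity lemma~\cite{KS} gives $k\geq k_0$ clusters of equal size $m$, covering all but $\rho n$ vertices. Here $k$ is bounded independently of $n$, and all but $\rho\binom k2$ pairs of clusters are $\rho$-regular in every colour. Form a graph $H$ on the clusters by giving each such pair a colour of density at least $1/4$. Any two sets of at least $\rho m$ vertices in adjacent clusters are joined by an edge of that colour.

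Lemma~\ref{lem:dense} gives a fractional matching in at most five components of $H$, with remainder at most $\eps k/2$. We may take its values to be multiples of $1/2$; see~\cite{Schrijver}. Reserve $3\rho m$ vertices in each cluster, and split the rest into two equal halves. The matching yields at most $k$ disjoint pairs of halves, each pair corresponding to an edge of one of the five components.

Every graph can be partitioned into a path and two sets of equal size with no edges between them~\cite{P}. Apply this to the bipartite graph of the relevant colour in a pair $(A,B)$, and call the two sets $S,S'$. Since $|A|=|B|$, we have $|S\cap A|=|S'\cap B|$ and $|S\cap B|=|S'\cap A|$. All four numbers are less than $\rho m$, so the path misses fewer than $4\rho m$ vertices of the pair.

For each of the five components, order its paths cyclically and join each path to the next as follows. The last $2\rho m$ vertices of the first path include $\rho m$ vertices in some cluster $C$. The first $2\rho m$ vertices of the next include $\rho m$ vertices in some cluster $C'\neq C$. Follow a path from $C$ to $C'$ in the component of $H$, using reserved vertices in its internal clusters. At least $2\rho m$ reserved vertices of each cluster are still unused, so at each internal step at least $\rho m$ of them can be reached. The last step reaches one of the chosen vertices of $C'$. Shorten the two paths accordingly.

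Each component now gives one monochromatic cycle. These cycles are disjoint, and they miss at most $(\eps/2+12\rho)n\leq\eps n$ vertices.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

The construction and the case analysis below are those of Liu and Wu~\cite{LiuWu}. We only observe that their deficiencies grow linearly under scaling.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take nine classes of vertices as follows.
\[
\begin{array}{c*{9}{c}}
\toprule
\text{Class}&A&B&C&D&E&F&G&H&I\\
\midrule
\text{Size}/m&4&32&17&1&1&4&1&35&23\\
\text{Colour inside}&3&2&1&3&3&3&3&3&4\\
\bottomrule
\end{array}
\]
Colour the edges between classes according to the lines of the affine plane of order three:
\[
1\colon ABC,DEF,GHI;\qquad 2\colon ADG,BEH,CFI;
\]
\[
3\colon AEI,BFG,CDH;\qquad 4\colon AFH,BDI,CEG.
\]
These lines are the monochromatic components. Given four of them, we find a set $W$ that is independent in their union and exceeds its neighbourhood there by at least $m$ vertices. Four paths in these components then miss at least $m-4$ vertices of $W$.

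If a class is not covered, take it as $W$. Otherwise the four lines include all three lines of one colour, or they pass through a common class~\cite[Lemma~2.1]{LiuWu}. A class can also serve as $W$ if it lies on just one chosen line, and is listed below for the colour of that line:
\[
1\colon B,F,H;\qquad 2\colon A,H,I;\qquad 3\colon B,I;\qquad 4\colon B,C,H.
\]
Suppose that no class serves in this way. If three chosen lines have the same colour, the fourth contains all classes listed for that colour. So the colour is $3$ and the fourth line is $BDI$. Then $W=B$ works, as $32>29$. If the lines pass through a common class, then considering $B$ and $H$ shows that this class lies on both $BEH$ and $CDH$. Hence it is $H$, and $W=C\cup I$ works, as $40>37$.
\end{proof}

\section*{Declaration on the Use of Generative AI}
This paper was written by an AI system. Its proofs use no computer calculation.

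\begin{thebibliography}{99}

\bibitem{BT}
S.~Bessy and S.~Thomass\'e,
\emph{Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture},
J. Combin. Theory Ser. B \textbf{100} (2010), 176--180.

\bibitem{EGP}
P.~Erd\H{o}s, A.~Gy\'arf\'as and L.~Pyber,
\emph{Vertex coverings by monochromatic cycles and trees},
J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

\bibitem{GG}
L.~Gerencs\'er and A.~Gy\'arf\'as,
\emph{On Ramsey-type problems},
Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.

\bibitem{G}
A.~Gy\'arf\'as,
\emph{Covering complete graphs by monochromatic paths},
in: Irregularities of Partitions, Springer, Berlin, 1989, pp.~89--91.

\bibitem{GRSS3}
A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N.~S\'ark\"ozy and E.~Szemer\'edi,
\emph{Partitioning 3-colored complete graphs into three monochromatic cycles},
Electron. J. Combin. \textbf{18} (2011), Paper P53.

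\bibitem{KS}
J.~Koml\'os and M.~Simonovits,
\emph{Szemer\'edi's regularity lemma and its applications in graph theory},
in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, J\'anos Bolyai Math. Soc., Budapest, 1996, pp.~295--352.

\bibitem{LSS}
R.~Lang, O.~Schaudt and M.~Stein,
\emph{Almost partitioning a 3-edge-colored $K_{n,n}$ into five monochromatic cycles},
SIAM J. Discrete Math. \textbf{31} (2017), 1374--1402.

\bibitem{Letzter}
S.~Letzter,
\emph{An improvement on \L uczak's connected matchings method},
Bull. Lond. Math. Soc. \textbf{54} (2022), 609--623.

\bibitem{LW}
H.~Li and L.~Wang,
\emph{Superlinear lower bounds for monochromatic path partitions},
(2026), arXiv:2608.09895.

\bibitem{LiuWu}
Z.~Liu and C.~Wu,
\emph{Four-colour counterexamples for monochromatic path partitions},
(2026), arXiv:2611.06362.

\bibitem{Luczak}
T.~\L uczak,
\emph{$R(C_n,C_n,C_n)\leq(4+o(1))n$},
J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

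\bibitem{P}
A.~Pokrovskiy,
\emph{Partitioning edge-coloured complete graphs into monochromatic cycles and paths},
J. Combin. Theory Ser. B \textbf{106} (2014), 70--97.

\bibitem{Schrijver}
A.~Schrijver,
\emph{Combinatorial Optimization: Polyhedra and Efficiency},
Springer, Berlin, 2003.

\bibitem{Stein}
M.~Stein,
\emph{Monochromatic paths in 2-edge-coloured graphs and hypergraphs},
Electron. J. Combin. \textbf{30} (2023), Paper P1.53.

\end{thebibliography}
\end{document}
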